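\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gbar}{{\overline{G}}}
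\newcommand{\Ymax}{Y_{\max}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of Ishii's theorem on $G$-constellations and the maximal resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii proved that, for a finite small subgroup $G$ of $\GL(2,\bC)$, the resolutions of $\bC^2/G$ which are moduli spaces of stable $G$-constellations are exactly those dominated by the maximal resolution.
We give a short proof in which the universal family and the stability parameter are written down explicitly.
It uses neither crepant resolutions of threefolds nor wall-crossing, and it applies to every finite subgroup of $\GL(2,\bC)$.

{\em MSC 2020}: 14D20; 14E16; 14J17
\end{abstract}

\section{Introduction}

Craw and Ishii \cite{CI} introduced the moduli space $\cM_\theta$ of $G$-constellations that are stable for a parameter $\theta$.
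For a finite abelian subgroup $G\subset\SL(3,\bC)$, they showed that every projective crepant resolution of $\bC^3/G$ is of this form, and Yamagishi \cite{Ya} removed the hypothesis that $G$ is abelian.
Both proofs require a detailed study of the walls in the space of parameters.

For $G\subset\GL(2,\bC)$, the corresponding role is played by the resolutions dominated by the maximal resolution, that is, by those with no positive discrepancy (see \S\ref{sec:max}).
Our aim is to give a simple proof of this fact.

\begin{theorem}[=Theorem \ref{thm:final}]\label{thm:main}
Let $G\subset\GL(2,\bC)$ be a finite subgroup.
A resolution of $X=\bC^2/G$ is isomorphic over $X$ to $\cM_\theta$ for some $\theta$ if and only if it is dominated by the maximal resolution.
In that case $\theta$ can be chosen generic.
\end{theorem}

The statement is known.
For small groups, namely those without pseudo-reflections, it is the main theorem of Ishii \cite{Is}, who also treated abelian groups and conjectured the general case.
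His proof applies a refinement of the theorem of \cite{CI} at three points of a partial resolution, and then glues the three parameters by means of equivariant $K$-theory and iterated moduli spaces.
Dihedral reflection groups were treated in \cite{Ca} and \cite{Ni1}, and Nimura \cite{Ni2} has recently proved the general case.
He embeds the given resolution in a crepant resolution of $\bC^3/G$, using the minimal model program, the three-dimensional theorem of \cite{BKR} and the invariance of smoothness under flops.
The parameter is then supplied by Yamagishi's theorem.

The proof below needs none of these results.
Besides textbook algebraic geometry and the existence of the objects in the statement, it uses only the classical McKay correspondence for $\SL(2,\bC)$.
The ``only if'' part is a computation of determinants (\S\ref{sec:onlyif}).
For the ``if'' part, we look for the universal family first and for the parameter afterwards.
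In \S\ref{sec:criterion} we show that a family of $G$-constellations on a resolution is universal for an explicit $\theta$, provided that there are no non-zero maps between its members at general points of the exceptional curves.
Such a family can be prescribed along each curve separately.
We do this in \S\ref{sec:construction}, using an elementary lemma on integer parts proved in \S\ref{sec:height}.

Several ideas come from earlier work.
Describing families by their behaviour along divisors, and testing orthogonality only at general points, are due to Logvinenko \cite{Lo1,Lo2}, who builds on the depth argument of \cite{BKR}.
The passage to $G\cap\SL(2,\bC)$ is as in \cite{IU}.
The integer parts in \S\ref{sec:height} imitate the effect on line bundles of Kawamata's toric functors \cite{Ka1}, and they are taken in the order of the star subdivisions in \cite[\S5]{Is}.
The argument of \S\ref{sec:onlyif} is an elementary form of the comparison of canonical divisors in \cite[\S2]{Ka2}.
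The ingredient which replaces wall-crossing, and which we have not seen elsewhere, is formula \eqref{eq:theta} for $\theta$.

\section{$G$-constellations on $\bC^2$}

\subsection{Definitions}

Put $V=\bC^2$ and $S=\bC[V]=\bC[x_1,x_2]$.
Let $G\subset\GL(V)$ be a subgroup of finite order $n$, with representation ring $R(G)$ and quotient map $\pi:V\to X=V/G$.
By a \emph{module} we mean a finite-dimensional $G$-equivariant $S$-module, unless another ring is named.
The groups $\Hom$ and $\Ext^i$ are taken in the category of all $G$-equivariant $S$-modules.

\begin{definition}
A \emph{$G$-constellation} is a module isomorphic to $\bC[G]$ as a representation.
Let $\theta:R(G)\to\bQ$ be additive, with $\theta(\bC[G])=0$.
A $G$-constellation is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta$ is positive (resp.\ non-negative) on all of its non-zero proper submodules.
If the two notions agree, $\theta$ is called \emph{generic}.
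\end{definition}

The $\theta$-stable $G$-constellations have a fine moduli scheme $\cM_\theta$ (\cite{Ki}, \cite[\S2]{CI}), whose tangent space at $F$ is $\Ext^1(F,F)$.
The endomorphisms of a stable $G$-constellation are scalars.
In particular $S^G$ acts on it by scalars, and this gives the morphism $\cM_\theta\to X$.

A \emph{resolution} is a proper birational morphism $\tau:Y\to X$ from a smooth surface.
It is projective, being obtained from the minimal resolution by blowing up points.
An \emph{exceptional curve} is an irreducible curve contracted by $\tau$.

\begin{definition}[cf.\ \cite{Lo1}]
A \emph{family} on a resolution $Y$ is a vector bundle $\cU$ with $\cO_Y$-linear actions of $G$ and $S$, such that every fibre $\cU_y$ is a $G$-constellation and $S^G$ acts through $\tau^*$.
\end{definition}

Thus $\cU_y$ is supported on the orbit $\pi^{-1}(\tau(y))$.
If $\cM_\theta$ is a resolution, then its universal family is a family in this sense.

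\subsection{The Koszul complex}

A module $F$ has the Koszul resolution $S\otimes\bigwedge^\bullet V^*\otimes F$.
Hence the groups $\Ext^i(F,F')$ are computed by a complex
\[
C(F,F')=\bigl[\,C^0\to C^1\to C^2\,\bigr],\qquad
C^i=\bigl(F^*\otimes F'\otimes{\textstyle\bigwedge^i}V\bigr)^G,
\]
whose differentials are given by the commutators with $x_1$ and $x_2$.
It is exact if the supports of $F$ and $F'$ are disjoint.
If we replace one or both arguments by a family, the same formula defines a complex of vector bundles whose fibres are the complexes above.
We write $\cH^i$ for the cohomology sheaves of the complex under discussion.

We shall use the Auslander--Buchsbaum formula in the following form.
\begin{itemize}
\item[(AB)] On a smooth variety, a coherent sheaf with a locally free resolution of length $d$ has no non-zero subsheaf supported in codimension greater than $d$.
\end{itemize}

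\begin{lemma}\label{lem:acyclic}
Let $C^0\to C^1\to C^2$ be a generically exact complex of vector bundles on a smooth variety.
If $\cH^1$ is supported in codimension at least $2$, then $\cH^0=\cH^1=0$.
\end{lemma}
\begin{proof}
The map $C^0\to C^1$ is injective because it is so generically.
Now apply (AB) to $\cH^1\subset C^1/C^0$.
\end{proof}

\subsection{Results of \cite{IN} and \cite{KV}}\label{subsec:mckay}

Put $N=G\cap\SL(V)$, so that $\Gbar=G/N$ is cyclic.
Let $W$ be the Hilbert scheme of $N$-orbits in $V$, and let $\cR$ be the vector bundle on $W$ whose fibres are the coordinate rings of the corresponding subschemes of $V$.

\begin{theorem}[{\cite{IN}, \cite[Theorem 1.4]{KV}}]\label{thm:mckay}
The morphism $W\to V/N$ is the minimal resolution, and it is crepant.
The functor $\cF\mapsto R\Gamma(W,\cR\otimes\cF)$ is an equivalence from the bounded derived category of coherent sheaves on $W$ to that of finitely generated $N$-equivariant $S$-modules.
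\end{theorem}

The group $G$ acts on $\cR$, and on $W$ through $\Gbar$.
So a $\Gbar$-equivariant sheaf $\cF$ of finite length on $W$ gives a module $\Phi(\cF)=H^0(\cR\otimes\cF)$.
Taking $\Gbar$-invariants in the bijection on morphisms given by the theorem, we obtain
\begin{equation}\label{eq:mckay}
\Hom(\Phi(\cF),\Phi(\cF'))=\Hom_{\cO_W}(\cF,\cF')^{\Gbar}.
\end{equation}

\section{The maximal resolution}\label{sec:max}

Let $B$ be the $\bQ$-divisor on $X$ in which a prime divisor with ramification index $r$ under $\pi$ has coefficient $1-1/r$.
It vanishes when $G$ is small.
The \emph{discrepancies} $a_E$ of the exceptional curves of a resolution $\tau:Y\to X$ are defined by
\[
K_Y+\tau_*^{-1}B=\tau^*(K_X+B)+\sum_E a_EE .
\]
The \emph{maximal resolution} $\Ymax$ is the resolution with non-positive discrepancies which dominates all other such resolutions (\cite{KSB}, \cite[Theorem 17]{Ka2}).
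Since $a_E$ depends only on the valuation $\ord_E$, we have
\begin{equation}\label{eq:max}
\text{$Y$ is dominated by $\Ymax$}\iff\text{$a_E\le0$ for all exceptional curves $E\subset Y$.}
\end{equation}

Put $\sigma=dx_1\wedge dx_2$.
Its $n$-th tensor power is $G$-invariant, and is a rational pluricanonical form on $X$ with divisor $-nB$.
Regarding it as a form on $Y$, we therefore have
\begin{equation}\label{eq:disc}
a_E=\tfrac1n\ord_E(\sigma^n).
\end{equation}

\section{``Only if'' part}\label{sec:onlyif}

\begin{proposition}\label{prop:onlyif}
If $Y=\cM_\theta$ is a resolution of $X$, then $a_E\le0$ for every exceptional curve $E$.
\end{proposition}
\begin{proof}
Let $\cU$ be the universal family, and consider the complex $C^\bullet$ on $Y$ with fibres $C(\cU_y,\cU_y)$.
Its terms have ranks $n,2n,n$.
We have $\dim\Hom(\cU_y,\cU_y)=1$ by stability and $\dim\Ext^1(\cU_y,\cU_y)=2$ by the smoothness of $Y$.
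So the differentials have constant rank, $\cH^0=\cO_Y$, the Kodaira--Spencer map identifies $\cH^1$ with the tangent bundle, and $\cH^2$ is a line bundle.

Write $\cU=\bigoplus_\rho\cU^\rho\otimes\rho$, where $\rho$ runs over the irreducible representations and $\cU^\rho$ has rank $\dim\rho$.
Then $\det C^i$ is a product of powers of the line bundles $\det\cU^\rho$, and the exponent of $\det\cU^\rho$ is
\[
\dim\bigl(\bC[G]^*\otimes\rho\otimes{\textstyle\bigwedge^i}V\bigr)^G
-\dim\bigl(\rho^*\otimes\bC[G]\otimes{\textstyle\bigwedge^i}V\bigr)^G=0 .
\]
Taking the determinant of $C^\bullet$, we get $(\cH^2)^\vee\cong\omega_Y$.

On the other hand, the trace pairing identifies $(\cH^2)^\vee=\ker((C^2)^\vee\to(C^1)^\vee)$ with the sheaf of equivariant $S$-linear maps $\cU\to\cU\otimes\bC\sigma$.
The generic fibre of $\cU$ is one-dimensional over $S\otimes_{S^G}\bC(Y)=\bC(V)$.
So such a map has the form $u\mapsto Ju\otimes\sigma$, where $J\in\bC(V)$ and $J\sigma$ is invariant.
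Thus $(\cH^2)^\vee$ is the sheaf of rational $2$-forms $\eta$ on $Y$ satisfying
\begin{equation}\label{eq:J}
J\cU\subset\cU,\qquad\text{where } J=\pi^*\eta/\sigma .
\end{equation}
This sheaf equals $\omega_Y(T)$ for a divisor $T$, which is principal by the previous paragraph.

At the generic point of a non-exceptional curve $D$, the stalk of $\cU$ is a fractional ideal of the Dedekind ring $S\otimes_{S^G}\cO_{Y,D}$.
There \eqref{eq:J} says that $J$ lies in this ring, that is, that $\pi^*\eta$ is regular above $D$.
By the ramification formula, this holds if and only if $\eta$ is regular along $D$.
So $T$ is exceptional as well as principal.
Since $X$ is normal, $T=0$.

Now let $\eta$ generate $\omega_Y$ at the generic point of $E$.
Then \eqref{eq:J} holds there, so $J$ is integral over $\cO_{Y,E}$.
Hence $J^n=\eta^n/\sigma^n\in\bC(Y)$ lies in $\cO_{Y,E}$, and \eqref{eq:disc} gives $a_E\le0$.
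\end{proof}

\section{From a family to a stability parameter}\label{sec:criterion}

In this section, $\cU$ is a family on a resolution $Y$, and $L$ is an ample line bundle on $Y$.
For a module $F$, the complexes $C(\cU,F)$ and $C(F,\cU)$ are exact outside finitely many fibres of $\tau$.
So for $k\in\bZ$ we can form the Euler characteristics
\[
\lambda_k(F)=\chi\bigl(Y,C(\cU,F)\otimes L^k\bigr),\qquad
\lambda'_k(F)=\chi\bigl(Y,C(F,\cU)\otimes L^k\bigr).
\]

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item[(1)] The functions $\lambda_k$ and $\lambda'_k$ are given by additive maps $R(G)\to\bZ$, and $\lambda_k(\bC[G])=\lambda'_k(\bC[G])=1$.
\item[(2)] If $\Hom(\cU_y,F)=0$ for all $y$, then $\lambda_k(F)\le0$ for $k\ll0$.
If $\Hom(F,\cU_y)=0$ for all $y$, then $\lambda'_k(F)\le0$ for $k\ll0$.
\item[(3)] If $F$ is a $G$-constellation and $\Hom(\cU_y,F)=0$ for all but finitely many $y$, then $C(\cU,F)$ is a resolution of the structure sheaf of a reduced point.
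\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiply the actions of $x_1$ and $x_2$ on $F$ by a parameter $s\in\bA^1$.
This gives complexes of vector bundles on $Y\times\bA^1$ whose cohomology has support proper over $\bA^1$, so the Euler characteristics do not depend on $s$.
At $s=0$ they depend only on the representation $F$, and additively so.

To find their value on $\bC[G]$, let $F$ be the structure sheaf of the free orbit over a general point $y\in Y$.
Both complexes are exact away from $y$.
Over $\widehat\cO_{Y,y}$, the family $\cU$ is the direct sum of the complete local rings of $V$ at the points of the orbit.
So each complex becomes the direct sum of an exact complex and the Koszul complex of a system of local coordinates at $y$.
Its Euler characteristic is $1$.

(2) Under the first hypothesis, the map $C^0\to C^1$ in $C(\cU,F)$ is injective on every fibre.
So $C^1/C^0\to C^2$ is a generically bijective map of vector bundles, and hence injective.
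By (AB), its cokernel $\cH^2$ is zero or has one-dimensional support.
Therefore $\lambda_k(F)=\chi(\cH^2\otimes L^k)$ is zero or a linear function of $k$ with positive slope.
The same argument applies to $C(F,\cU)$.

(3) The argument of (2) shows that $\cH^1$ has finite support, so the complex resolves $\cH^2$ by Lemma \ref{lem:acyclic}.
By (1), the Hilbert polynomial of $\cH^2$ is the constant $1$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that for every ordered pair $(E,E')$ of exceptional curves, equal or not, there are points $y\in E$ and $y'\in E'$ with $\Hom(\cU_y,\cU_{y'})=0$.
Then for $k\ll0$ the parameter
\begin{equation}\label{eq:theta}
\theta=\lambda'_k-\lambda_k
\end{equation}
is generic, and $\cU$ defines an isomorphism $Y\cong\cM_\theta$ over $X$.
\end{proposition}
\begin{proof}
\emph{Step 1. We have $\Hom(\cU_y,\cU_{y'})=0$ for $y\ne y'$, while $\Hom(\cU_y,\cU_y)=\bC$ and $\dim\Ext^1(\cU_y,\cU_y)=2$.}

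Consider the complex on $Y\times Y$ with fibres $C(\cU_y,\cU_{y'})$.
It is exact outside the union of the diagonal and the surfaces $E\times E'$.
By Lemma \ref{lem:acyclic} it resolves $\cH^2$, and by (AB) the support of $\cH^2$ is a union of some of these surfaces.

Fix $E'$ and a general point $y'\in E'$.
By the hypothesis and semicontinuity, $\Hom(\cU_y,\cU_{y'})=0$ for all but finitely many $y\in Y$.
By Lemma \ref{lem:euler}(3), the support of $\cH^2$ meets $Y\times\{y'\}$ in a single point, so it contains no $E\times E'$.
Thus the complex is exact off the diagonal, and so are its fibres there.
This proves the first assertion.

Lemma \ref{lem:euler}(3) now applies to $F=\cU_y$ for every $y$.
The point it provides is $y$, because $\Hom(\cU_y,\cU_y)\ne0$.
Hence $\Ext^i(\cU_y,\cU_y)\cong\Tor_{2-i}^{\cO_Y}(\cO_y,\cO_y)$, which has dimension $\binom2i$.

\smallskip
\emph{Step 2. Every $\cU_y$ is $\theta$-stable.}

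By Lemma \ref{lem:euler}(1), $\theta(\bC[G])=0$.
Let $F\subset\cU_y$ be a non-zero proper submodule, with quotient $Q$.
By Step 1, every non-zero map between members of the family is an isomorphism.
So $\Hom(\cU_{y'},F)=0$ and $\Hom(Q,\cU_{y'})=0$ for all $y'$.
For $k\ll0$, Lemma \ref{lem:euler} gives
\[
\theta(F)=1-\lambda'_k(Q)-\lambda_k(F)\ge1 .
\]
Only finitely many classes $[F]\in R(G)$ occur, so one $k$ serves for all $y$ and $F$.

\smallskip
\emph{Step 3. The parameter $\theta$ is generic and $Y\cong\cM_\theta$.}

Let $F$ be a $\theta$-semistable $G$-constellation.
Since $\lambda_j(F)=1$ for all $j$, Lemma \ref{lem:euler}(2) provides a non-zero map $\cU_y\to F$ for some $y$.
If its kernel were non-zero, then $\theta$ would be positive on the kernel and hence negative on the image, contrary to semistability.
So $F\cong\cU_y$.
Thus $\theta$ is generic, and the morphism $Y\to\cM_\theta$ over $X$ defined by $\cU$ is surjective.
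It is injective by Step 1, so $\cM_\theta$ is irreducible of dimension $2$.
Its tangent spaces have dimension $2$, again by Step 1, so it is smooth.
A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\section{Height functions on $\bZ^2$}\label{sec:height}

Let $\eps_1,\eps_2$ be the standard basis of $\bZ^2$.
For $v=(\alpha,\beta)\in\bQ_{\ge0}^2$ write $|v|=\alpha+\beta$, and put
\[
\Delta=\{v\in\bQ^2_{\ge0} : |v|\le1\}.
\]

\begin{definition}
Let $h,h':\bZ^2\to\bZ$ be functions.
A \emph{move} for $(h,h')$ is a step $m\to m+\eps_i$ which does not change $h'$, or a step $m\to m-\eps_i$ which does not change $h$.
The pair $(h,h')$ is \emph{escaping} if, from any point of $\bZ^2$, infinitely many points can be reached by sequences of moves.
\end{definition}

\begin{lemma}\label{lem:height}
Let $\Sigma\subset\Delta$ be a finite set.
There are functions $h_v:\bZ^2\to\bZ$ for $v\in\Sigma$, non-decreasing in each variable, with the following properties.
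\begin{enumerate}
\item[(1)] If $\mu\in\bZ^2$ has integral inner product with every element of $\Sigma$, then $h_v(m+\mu)=h_v(m)+v\cdot\mu$ for all $v$ and $m$.
\item[(2)] The pair $(h_v,h_{v'})$ is escaping for all $v,v'\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of elements of $\Sigma$ off the coordinate axes.
If there are none, put $h_v(m)=\lfloor v\cdot m\rfloor$.
Then (1) is clear.
Since $h_{v'}$ is independent of one of the coordinates, we may increase that coordinate indefinitely, and (2) follows.

Otherwise, among the elements off the axes choose $w$ with $|w|$ largest, and put
\[
g(m)=\lfloor w\cdot m\rfloor,\qquad p_1(m)=(m_1,g(m)),\qquad p_2(m)=(g(m),m_2).
\]
Since $|w|\le1$, we have $g(m+\eps_1)-g(m-\eps_2)\le1$.
So for every $m$,
\begin{equation}\label{eq:alt}
g(m+\eps_1)=g(m)\quad\text{or}\quad g(m-\eps_2)=g(m).
\end{equation}

Choose a partition $\Sigma=\Sigma_1\sqcup\Sigma_2$ with $\Sigma_i$ in the cone spanned by $\eps_i$ and $w$.
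For $v=r\eps_1+sw\in\Sigma_1$, put $\bar v=(r,s)$.
Then $\bar v\in\Delta$.
This is clear if $s=0$, and for $s>0$ it follows from
\[
(r+s)|w|\le r+s|w|=|v|\le|w| .
\]
If $v=w$ or $v$ is on an axis, then $\bar v$ is on an axis.
So the induction hypothesis applies to $\{\bar v : v\in\Sigma_1\}$, and we put $h_v=h_{\bar v}\circ p_1$.
We treat $\Sigma_2$ in the same way with the coordinates exchanged, using $p_2$.
These functions are non-decreasing.
For $\mu$ as in (1) and $v\in\Sigma_i$, we have $p_i(m+\mu)=p_i(m)+p_i(\mu)$ and $\bar v\cdot p_i(\mu)=v\cdot\mu$.
This proves (1).

To prove (2), we may assume by symmetry that $v\in\Sigma_1$.
Suppose first that $v'\in\Sigma_2$.
By \eqref{eq:alt}, either the step $m\to m+\eps_1$ does not change $p_2$, or the step $m\to m-\eps_2$ does not change $p_1$.
So from every point there is a move which increases $m_1-m_2$.

Suppose next that $v'\in\Sigma_1$.
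The second coordinate of $w$ lies in $(0,1]$, so each fibre of $p_1$ is a non-empty finite vertical segment.
Inside a fibre, the steps in both directions are moves.
Moreover, every edge $\{\bar m,\bar m+\eps_i\}$ is the image under $p_1$ of an edge $\{m,m+\eps_i\}$.
Indeed, for $i=2$ take for $m$ the highest point of $p_1^{-1}(\bar m)$, and for $i=1$ take the lowest point and use \eqref{eq:alt}.
So every sequence of moves for $(h_{\bar v},h_{\bar v'})$ lifts to a sequence of moves for $(h_v,h_{v'})$, starting at any point of the first fibre.
As the former pair is escaping, so is the latter.
\end{proof}

\section{Construction of the family}\label{sec:construction}

In this section, $Y$ is a resolution with $a_E\le0$ for all exceptional curves $E$.
Let $W$ and $\Gbar$ be as in \S\ref{subsec:mckay}, and let $q:W\to Z=W/\Gbar$ be the quotient map.
The normal surface $Z$ is proper and birational over $X$, so there is a birational morphism $f:Y^\circ\to Z$ over $X$, defined on the complement $Y^\circ$ of a finite subset of $Y$.

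An \emph{eigenfunction} is a non-zero element of $\bC(W)$ on which $\Gbar$ acts by a character.
As $\Gbar$ is cyclic, $\bC(W)$ is the direct sum of its eigenspaces, and each has dimension one over $\bC(Y)$.
For an eigenfunction $u$ and a curve $E\subset Y$, put $\ord_E(u)=\frac1n\ord_E(u^n)$.

\subsection{Curves contracted by $f$}\label{subsec:local}

Fix a point $P\in Z$ to which $f$ contracts some curve.
Let $A=(q_*\cO_W)_P$ be the semi-local ring of the orbit $q^{-1}(P)$, and let $U$ be the group of eigenfunctions which are units of $A$.
The Jacobson radical of $A$ is spanned by eigenfunctions.
Choose two of them, $z_1$ and $z_2$, which are local coordinates at one point of the orbit, and hence at all of its points.
We write $z^m=z_1^{m_1}z_2^{m_2}$ for $m\in\bZ^2$.
An eigenfunction in $A$ either vanishes on the whole orbit or is a unit, so $U$ spans $A/(z_1,z_2)$.
By Nakayama's lemma,
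\begin{equation}\label{eq:A}
A=\sum_{u\in U,\ m\in\bZ_{\ge0}^2}\cO_{Z,P}\,uz^m .
\end{equation}

Let $E$ be a curve contracted to $P$.
It is an exceptional curve, and $\cO_{Y,E}$ dominates $\cO_{Z,P}$.
So $\ord_E$ vanishes on $U$, and the vector
\[
v_E=(\ord_Ez_1,\ord_Ez_2)
\]
has positive entries.
The hypothesis on the discrepancies is used only in the next lemma.

\begin{lemma}\label{lem:log}
We have $v_E\in\Delta$.
If $0\ne\mu\in n\bZ^2$ and $v_E\cdot\mu=0$, then $z^\mu\in\bC(Y)$ restricts to a non-constant function on $E$.
\end{lemma}
\begin{proof}
The rational form $\Omega=d\log z_1^n\wedge d\log z_2^n$ on $Y$ is logarithmic along $E$, so $\ord_E\Omega\ge-1$.
Since $W$ is crepant, $\sigma$ is a regular and nowhere vanishing form on $W$.
Hence $\Omega=u\sigma/z_1z_2$ with $u\in U$, and \eqref{eq:disc} gives
\[
\ord_E\Omega=a_E-|v_E|<0 .
\]
Therefore $\ord_E\Omega=-1$ and $|v_E|=1+a_E\le1$.

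The function $z^\mu$ is a unit of $\cO_{Y,E}$.
If it were constant on $E$, then $d\log z^\mu$ would be a logarithmic form multiplied by a local equation of $E$.
But $\Omega$ is a constant multiple of $d\log z^\mu\wedge d\log z_i^n$ for some $i$, so it would have no pole along $E$.
\end{proof}

Apply Lemma \ref{lem:height} to the set $\Sigma$ of the vectors $v_E$ of all curves contracted to $P$.
For such a curve $E$, put $h=h_{v_E}$, choose a uniformizer $t$ of $\cO_{Y,E}$, and define
\[
e_m=z^m\,t^{-h(m)},\qquad
\Lambda_E=\sum_{u\in U,\ m\in\bZ^2}\cO_{Y,E}\,ue_m\ \subset\ \bC(W).
\]

\begin{lemma}\label{lem:lattice}
We have $A\Lambda_E\subset\Lambda_E$.
For each character of $\Gbar$, the corresponding eigenspace of $\Lambda_E$ is free of rank one over $\cO_{Y,E}$, and it is generated by any $ue_m$ having that character.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:A} and the relation
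\begin{equation}\label{eq:action}
z_ie_m=t^{\,h(m+\eps_i)-h(m)}\,e_{m+\eps_i},
\end{equation}
in which the exponent is non-negative.
Every character occurs in $A$, and hence among the $ue_m$ by \eqref{eq:A}.
If $ue_m$ and $u'e_{m'}$ have the same character, then $uz^m/u'z^{m'}\in\bC(Y)$, so $v\cdot(m-m')\in\bZ$ for all $v\in\Sigma$.
By Lemma \ref{lem:height}(1), the ratio $ue_m/u'e_{m'}\in\bC(Y)$ has order $0$ along $E$.
\end{proof}

\subsection{The family}

We have defined $\Lambda_D$ for every curve $D$ contracted by $f$.
For any other irreducible curve $D\subset Y^\circ$, the ring $\cO_{Y,D}$ is the local ring of $Z$ at the generic point of $f(D)$, and we let $\Lambda_D$ be the stalk of $q_*\cO_W$ there.
Let $\cV$ be the sheaf on $Y^\circ$ whose sections over an open set are the elements of $\bC(W)$ lying in $\Lambda_D$ for every $D$ which meets that set.

A given eigenfunction generates its eigenspace in $\Lambda_D$ for all but finitely many $D$.
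So each eigensheaf of $\cV$ is the line bundle of a divisor.
By Lemma \ref{lem:lattice}, the algebra $f^*q_*\cO_W$ acts on $\cV$.
We may therefore regard $\cV$ as a $\Gbar$-equivariant coherent sheaf on $Y^\circ\times_ZW$, flat over $Y^\circ$.
Its fibre $\cV_y$ is a sheaf of finite length on $W$, supported on $q^{-1}(f(y))$.

Tensoring with $\cR$ and pushing forward to $Y^\circ$, we obtain a vector bundle with actions of $G$ and $S$, whose fibres are the modules $\Phi(\cV_y)$.
Its direct image $\cU$ on $Y$ is reflexive, and hence locally free because $Y$ is a smooth surface.
The actions extend to $\cU$, and $S^G$ acts through $\tau^*$.
The general fibre is the structure sheaf of a free $G$-orbit, so every fibre is a $G$-constellation.
Thus $\cU$ is a family on $Y$.

\begin{proposition}\label{prop:orth}
For any exceptional curves $E$ and $E'$, there are points $y\in E$ and $y'\in E'$ with $\Hom(\cU_y,\cU_{y'})=0$.
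\end{proposition}
\begin{proof}
By \eqref{eq:mckay}, it suffices to find such points in $Y^\circ$ for which every equivariant map $\phi:\cV_y\to\cV_{y'}$ is zero.
This holds if $f(y)\ne f(y')$, so we may assume that $f$ contracts $E$ and $E'$ to the same point $P$.
We use the notation $h,t,e_m$ of \S\ref{subsec:local} for $E$, and $h',t',e'_m$ for $E'$.

By Lemmas \ref{lem:log} and \ref{lem:lattice}, the following conditions hold for all $(y,y')$ outside a countable union of proper closed subsets of $E\times E'$.
\begin{enumerate}
\item[(a)] The function $t$ is a local equation of $E$ at $y$, and each $e_m$ generates its eigensheaf of $\cV$ at $y$. The same is true of $t'$ and $e'_m$ at $y'$.
\item[(b)] If $0\ne\mu\in n\bZ^2$ and $v_E\cdot\mu=v_{E'}\cdot\mu=0$, then $z^\mu$ is regular at $y$ and $y'$, and $z^\mu(y)\ne z^\mu(y')$.
\end{enumerate}
Fix such a pair.
The images of the $e_m$ generate $\cV_y$ over $A$.
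Since $\phi$ preserves eigenspaces, $\phi(e_m)=c(m)e'_m$ for a function $c:\bZ^2\to\bC$.
We have to show that $c=0$.

By \eqref{eq:action}, in $\cV_y$ we have $z_ie_m=\delta e_{m+\eps_i}$, where $\delta=1$ if $h(m+\eps_i)=h(m)$ and $\delta=0$ otherwise.
Define $\delta'$ in the same way from $h'$.
As $\phi$ commutes with $z_i$,
\[
\delta\,c(m+\eps_i)=\delta'\,c(m).
\]
It follows that a move for $(h,h')$ which starts at a point where $c\ne0$ changes none of $c$, $h$ and $h'$.

Suppose that $c$ is non-zero at some point.
Infinitely many points can be reached from it, because $(h,h')$ is escaping.
Among them are two points $m$ and $m+\mu$ with $0\ne\mu\in n\bZ^2$, and each of $c$, $h$ and $h'$ takes the same value at both.
Lemma \ref{lem:height}(1) gives $v_E\cdot\mu=v_{E'}\cdot\mu=0$, and we have
\[
e_{m+\mu}=z^\mu(y)\,e_m\ \text{ in }\cV_y,\qquad
e'_{m+\mu}=z^\mu(y')\,e'_m\ \text{ in }\cV_{y'}.
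\]
Applying $\phi$ to the first equality and using $c(m+\mu)=c(m)\ne0$, we get $z^\mu(y)=z^\mu(y')$.
This contradicts (b).
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:final}
Let $G\subset\GL(2,\bC)$ be a finite subgroup and let $Y$ be a resolution of $X=\bC^2/G$.
If $Y\cong\cM_\theta$ over $X$ for some $\theta$, then $Y$ is dominated by $\Ymax$.
Conversely, if $Y$ is dominated by $\Ymax$, then $Y\cong\cM_\theta$ over $X$ for a generic $\theta$.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop:onlyif} and \eqref{eq:max}.
For the second, \eqref{eq:max} allows us to construct the family $\cU$ above.
By Proposition \ref{prop:orth}, it satisfies the hypothesis of Proposition \ref{prop:criterion}, which provides $\theta$.
\end{proof}

\end{document}
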